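\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{Summing Floating-Point Numbers in Parallel\\ with One Sort and One Scan}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Goodrich and Eldawy showed that a faithful rounding of the sum of $n$ floating-point numbers can be computed in $O(\log n)$ time by $n$ EREW PRAM processors. We give a short proof that never represents the exact sum. We sort by exponent, compute all prefix sums modulo a power of two, and round the first prefix sum that is large.

Their theorem also asserts optimality in the algebraic computation tree model. We point out a gap in the argument for this, prove the assertion under two precise readings, and show that it is false for some formats if it is left unqualified.
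\end{abstract}

\section{Introduction}

A base-2 \emph{floating-point number}, or \emph{float}, is given by a pair of integers, $(m,e)$, and has the value
\[
x=m\times 2^{e},\qquad |m|<2^t,\quad 0\le e<2^l .
\]
Here $m$ is the signed \emph{mantissa} and $e$ is the \emph{exponent}. The parameters $t,l\ge1$ specify the \emph{format}. We count any hidden bit in $t$, and we omit the exponent bias, which only multiplies all values by a fixed power of two. Mantissas need not be normalized.

Given floats $x_1,\ldots,x_n$, we want a \emph{faithful rounding} of
\[
S=\sum_{i=1}^n x_i ,
\]
that is, either the largest float that is at most $S$ or the smallest float that is at least $S$. The difficulty is cancellation. The large summands may cancel almost completely, so the answer can depend on summands of any size, while the exact sum may be about $2^l$ bits long.

Neither $t$ nor $l$ is treated as a constant. As in~\cite{GE}, a float and the number $n$ each fit in $O(1)$ memory words. The usual operations on $O(1)$ words take constant time. These include addition, comparison, shifts, masks, and rounding a short integer times a power of two to a nearest float. Logarithms are base 2.

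Our approach rests on one observation. If we add the summands in order of decreasing exponent, then the running sum, measured in units of the current summand's last place, stays short until it dominates everything that remains. A short integer is determined by its low-order bits, and low-order bits are easy to compute in parallel.

\subsection{Previous Related Results}

The theorem that we reprove is due to Goodrich and Eldawy~\cite[Theorem~2]{GE}. They compute $S$ exactly in a \emph{superaccumulator}, a long number stored in pieces (see also Neal~\cite{Neal} and Blanton {\it et al.}~\cite{BGY}). Their proof develops a sparse signed-digit representation with carry-free addition, builds cross-linked exponent lists throughout a summation tree by cascaded merging, and finishes with a parallel carry propagation. Chiang~\cite{Chiang} shows that correctly rounded summation is in uniform $\mathsf{TC}^0$, by splitting the summands at large exponent gaps and adding each group exactly. A group sum can be $\Theta(n(t+\log n))$ bits long, and his proof gives polynomial circuit size rather than a linear processor bound.

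The ingredients of our method all have precedents. Demmel and Hida~\cite{DH} add sorted summands sequentially in a wide accumulator. Working downward until the partial sum dominates the remainder is the method of Cucker, Koiran, and Smale~\cite{CKS} for finding the sign of a sparse polynomial at an integer. The same idea drives the summation algorithms of Rump {\it et al.}~\cite{ROO} and Lef\`evre~\cite{Lef}, and Lemma~\ref{lem:round} below is a standard criterion of the kind used in~\cite{ROO}. Emiris, Pan, and Yu~\cite{EPY} use modular arithmetic to discard leading digits that are known to cancel. Our scan is the recursive doubling of Kogge and Stone~\cite{KS}. A related operation on mantissa--exponent pairs, which aligns to the larger exponent where we align to the smaller, appears in~\cite{AD}.

What we add is that the sequential stopping point can be found from residues alone, without knowing in advance how much cancellation occurs. We have not found this combination in the literature.

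\subsection{Our Results}

\begin{itemize}
\item
We prove the $O(\log n)$-time, $n$-processor EREW PRAM bound for every format. The only result we import for this is parallel sorting, and all arithmetic on mantissas uses $O(t+\log n)$ bits.
\item
We prove that $\Omega(\log n)$ time is necessary, and we prove the $\Omega(n\log n)$ bound for algebraic computation trees in two forms. For trees that also accept real numbers in exponent fields, it holds whenever $l>\log n$. For trees that need only handle actual floats, it holds in the worst case over formats.
\item
We show that some such qualification is needed. The reduction in~\cite{GE} has a gap, and for certain formats with $\Theta(\log n)$-bit exponents there are trees of depth $O(n)$ that are correct on all floats.
\end{itemize}

We do not settle the depth of trees that need only handle actual floats when mantissas are short and exponents are long, for instance $t=O(1)$ and $l\ge 2\log n$. The reduction in~\cite{GE} is aimed at this case, but does not settle it either.

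\section{Our Number Representation}

Suppose that the summands $x_i=m_i2^{e_i}$ are sorted so that $e_1\ge e_2\ge\cdots\ge e_n$. Let $P_k=x_1+\cdots+x_k$, with $P_0=0$. For $k\ge 1$, we represent $P_k$ by the integer
\[
A_k=\frac{P_k}{2^{e_k}}=\sum_{i=1}^k m_i2^{e_i-e_k}.
\]
Fix the threshold
\[
B=2^{2t+2+\lceil\log n\rceil},
\]
and let $K$ be the least index $k\ge1$ such that
\begin{equation}\label{eq:stop}
k=n\qquad\text{or}\qquad |A_k|\,2^{e_k-e_{k+1}}\ge B .
\end{equation}
The second condition says that $|P_k|\ge B\,2^{e_{k+1}}$. Up to index $K$ the integers $A_k$ are short, and after it the summands hardly matter.

\begin{lemma}\label{lem:prefix}
We have $|A_k|<2B$ for all $k\le K$, and $|S-P_K|\le 2^{-t-2}|P_K|$.
\end{lemma}

\begin{proof}
If $k\le K$, then $|P_{k-1}|<B\,2^{e_k}$, since either $k=1$ or \eqref{eq:stop} fails at $k-1$. Hence $|A_k|<B+|m_k|<2B$.

If $K=n$, then $S=P_K$. Otherwise,
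\[
|S-P_K|\le n\,2^t\,2^{e_{K+1}}\le 2^{-t-2}B\,2^{e_{K+1}}\le 2^{-t-2}|P_K|. \qedhere
\]
\end{proof}

An approximation this close is enough for faithful rounding.

\begin{lemma}\label{lem:round}
If $|S-P|\le 2^{-t-2}|P|$, then any float $y$ nearest to $P$ is a faithful rounding of $S$.
\end{lemma}

\begin{proof}
Suppose not. By symmetry, we may assume that $y<z\le S$ for some float $z$. Then $z>P$, as otherwise $z$ would be nearer to $P$ than $y$ is. So
\[
|y-P|\le|z-P|\le|S-P|\le 2^{-t-2}|P|.
\]
It follows that $|y|,|z|\ge|P|/2$ and $z-y\le 2^{-t-1}|P|$.

Now let $e$ be the smaller of the exponents of $y$ and $z$. Their difference is a positive multiple of $2^e$, and one of them has magnitude less than $2^{t+e}$. This gives the contradiction
\[
z-y\ge 2^e>2^{-t}\min(|y|,|z|)\ge 2^{-t-1}|P|. \qedhere
\]
\end{proof}

It remains to find $K$ and $A_K$ in parallel. A parallel scan also forms sums over intervals in the middle of the list, and these can be long. For the summands $2^{100},-2^{100},1$, for example, we have $A_3=1$, but the last two add up to $1-2^{100}$. We therefore keep only residues modulo $4B$, taken in the range $[-2B,2B)$. By Lemma~\ref{lem:prefix}, this loses nothing for the prefixes that we need.

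\section{Our Fast PRAM Algorithm}

We assign processor $k$ to position $k$ of the list, broadcast $n$ and $B$ in $O(\log n)$ time, and proceed as follows.

\begin{enumerate}
\item
Sort the summands by decreasing exponent. By Cole's theorem~\cite{Cole}, $n$ EREW processors can sort $n$ keys in $O(\log n)$ time.
\item
Set $a_k\leftarrow m_k$ for each $k$. Then, for each power of two $s=1,2,4,\ldots$ less than $n$, perform simultaneously for all $k>s$ the update
\[
a_k\leftarrow\bigl(a_k+2^{e_{k-s}-e_k}\,a_{k-s}\bigr)\bmod 4B .
\]
In each round, the processors read their own cells, then the cells $s$ places back, and then write their own cells. All accesses are exclusive, and there are $\lceil\log n\rceil$ rounds.
\item
Find the least $k$ that satisfies \eqref{eq:stop} with $a_k$ in place of $A_k$. This is one test per processor, followed by a minimum over a binary tree, which takes $O(\log n)$ time.
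\item
For this $k$, output a float nearest to $a_k2^{e_k}$. This takes $O(1)$ time.
\end{enumerate}

In Steps 2 and 3, we replace any shift longer than $\log(4B)$ by a shift of exactly $\log(4B)$. This changes neither a residue nor the outcome of a test. All shifted values then have $O(t+\log n)$ bits, so each update and each test takes constant time.

To state the matching lower bounds, we recall that an \emph{algebraic computation tree} computes on real numbers using $+,-,\times,\div,\sqrt{\ \cdot\ }$, real constants, and sign tests. A parallel computation with these operations unrolls into a tree whose depth is proportional to its work. Ben-Or's theorem~\cite{BenOr} states that a tree deciding membership in a set $W\subseteq\mathbb R^d$ with $N$ connected components has depth $\Omega(\log N)-O(d)$.

A tree for summation reads the pairs $(m_i,e_i)$ and outputs such a pair. Since trees operate on reals, we must say on which inputs they have to be correct.
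\begin{itemize}
\item
An \emph{integer-input} tree must be correct on all lists of $n$ floats.
\item
A \emph{real-input} tree must also answer when the exponent fields hold real numbers in $[0,2^l-1]$. It may round each exponent up or down, as it pleases, and must be correct for the resulting floats.
\end{itemize}

\begin{theorem}\label{thm:main}
An EREW PRAM with $n$ processors can faithfully round the sum of $n$ floats in $O(\log n)$ time, and hence with $O(n\log n)$ work. These bounds are optimal in the worst case, in the following sense. Every EREW PRAM algorithm takes $\Omega(\log n)$ time, and an algebraic computation tree for the problem has depth $\Omega(n\log n)$ if either
\begin{enumerate}
\item[(a)] it is a real-input tree and $l>\log n$, or
\item[(b)] it is an integer-input tree and $t\ge n\log n$.
\end{enumerate}
\end{theorem}

\begin{proof}
The cost of the algorithm was accounted for above, so we check its correctness. At the start of round $s$ of Step 2,
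\[
a_k\equiv\sum_{\max(0,\,k-s)<i\le k} m_i2^{e_i-e_k}\pmod{4B}.
\]
This is clear for $s=1$. The update rescales the preceding interval by the integer $2^{e_{k-s}-e_k}$ and adds it, which gives the same statement for $2s$. Thus $a_k\equiv A_k\pmod{4B}$ at the end, and Lemma~\ref{lem:prefix} gives $a_k=A_k$ for all $k\le K$.

The test in Step 3 therefore fails before $K$ and succeeds at $K$. So Step 3 finds $K$, whatever the later residues may be. Step 4 then rounds $P_K$, and its output is faithful by Lemmas~\ref{lem:prefix} and~\ref{lem:round}.

We turn to the lower bounds. Since $S$ is an integer and $0,\pm1$ are floats, a faithful rounding of $S$ is zero exactly when $S$ is zero. Summing zeros and ones thus computes their OR. Cook, Dwork, and Reischuk~\cite{CDR} proved that this takes $\Omega(\log n)$ time on an exclusive-write PRAM, with any number of processors.

For (a), let $h=\lfloor n/2\rfloor$, and for $c\in[0,n]^h$ consider the summands
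\[
2^{c_1},\ldots,2^{c_h},\ -2^2,-2^4,\ldots,-2^{2h},
\]
together with a zero if $n$ is odd. Let $V$ be the set of the $h!$ permutations of $(2,4,\ldots,2h)$. For integer $c$, the sum is zero exactly when $c\in V$. Indeed, $h$ powers of two can add up to a number with $h$ one-bits only if they are distinct, since merging equal powers would leave fewer than $h$ one-bits.

Let $W$ be the set of $c\in[0,n]^h$ on which the tree outputs zero. Then $V\subseteq W$, and every point of $W$ lies in an open cube of side 2 centered at a point of $V$. These cubes are disjoint, so $W$ has at least $h!$ components. With $O(n)$ extra nodes, the tree decides membership in $W$. Ben-Or's theorem now gives depth $\Omega(n\log n)$.

For (b), add $2^{t-1}\times2^1$ and $m\times2^0$, where $0\le m<2^t$, and let all other summands be zero. Accept $m$ if the output mantissa $M$ satisfies $2M=2^t+m$. No odd $m$ is accepted. If $m\equiv2\pmod4$, then $S=2q$ with $q$ odd and $2^{t-1}\le q<2^t$. In this case $S$ is a float whose only representation is $(q,1)$, so $m$ is accepted.

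Run this test on all real $m$, adding a sign test before each division or square root to reject if it is undefined. The accepted subset of $\mathbb R$ has at least $2^{t-2}$ components. By Ben-Or's theorem, the depth is $\Omega(t)$, which is $\Omega(n\log n)$.
\end{proof}

The same method gives correct rounding. By Lemma~\ref{lem:prefix}, $a_K$ has the sign of $S$. We can therefore compare $S$ with the midpoint of two floats $u$ and $v$ by running Steps 1--3 with the extra summands $-u/2$ and $-v/2$; these steps work for arbitrary integer exponents. Comparing $S$ with the two midpoints adjacent to a faithful rounding identifies the nearest float and detects a tie.

\section{The Scope of the Lower Bound}

The lower bound in~\cite{GE} reduces set equality to summation by writing the set elements, scaled, into exponent fields. The step showing that different exponents are far apart needs these elements to be integers. The bound cited for set equality, however, is for real inputs, and it fails for integers. If $\alpha$ is a transcendental constant, then two lists of integers agree up to order exactly when
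\[
\prod_{i}(\alpha-c_i)=\prod_{i}(\alpha-d_i),
\]
and a tree evaluates this standard fingerprint in $O(n)$ steps. Thus Yao's extension of Ben-Or's method to integer inputs~\cite{Yao} cannot fill the gap.

A similar fingerprint shows that the words ``real-input'' cannot be deleted from part (a) of Theorem~\ref{thm:main}. It also shows that $\Theta(\log n)$-bit mantissas and exponents do not suffice in part (b).

\begin{proposition}
Suppose that $t=O(1)$ and $2^l=O(n)$, or that $t=O(\log n)$ and $2^l\le\sqrt n$. Then there is an integer-input tree of depth $O(n)$ that faithfully rounds the sum of $n$ floats.
\end{proposition}

\begin{proof}
Let $M_e$ be the sum of the mantissas that have exponent $e$. For a transcendental constant $\alpha$, compute in $O(n)$ steps
\[
H=\sum_{i=1}^n\frac{m_i}{\alpha-e_i}=\sum_{e}\frac{M_e}{\alpha-e}.
\]
The numbers $1/(\alpha-e)$ are linearly independent over the rationals, so $H$ determines the vector $(M_e)$, and hence $S$.

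There are only $2^{O(n)}$ such vectors. In the first case, they have $O(n)$ integer entries whose absolute values total $O(n)$. In the second, they have at most $\sqrt n$ entries of $O(\log n)$ bits each. A binary search over the possible values of $H$ therefore has depth $O(n)$, and each of its leaves outputs a precomputed answer.
\end{proof}

Part (b) of Theorem~\ref{thm:main} reflects the cost of rounding in a model without shifts, so part (a) says more about summation itself. If the exponents are examined only through linear tests, as in a comparison sort, then the instances of part (a) are hard with no convention about real inputs. This follows from the convexity argument of Dobkin and Lipton~\cite{DL}. If two points of $V$ reached the same leaf of a linear decision tree, then so would their midpoint. The midpoint has integer coordinates and a smaller Euclidean norm, so it is not in $V$ and its sum is not zero. Hence the tree has at least $h!$ leaves and depth $\Omega(n\log n)$.

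\section{Conclusion}

Faithful summation in logarithmic time needs only a sort by exponent and a prefix computation on short residues. The exact sum never has to be stored, so no long carries arise. The remaining question concerns the lower bound: do integer-input algebraic computation trees need depth $\Omega(n\log n)$ when mantissas are short and exponents are long?

\end{document}
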